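# Strong uncountable cofinality of unitary groups: classification and sharp exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unitary group of a von Neumann algebra has strong uncountable cofinality if and only if the algebra has no finite type I summand. For properly infinite algebras we lower Dowerk's uniform exponent from 96 to 5, and we show that exponent 3 fails for every nonzero algebra. For the unitary group of an infinite-dimensional Hilbert space the optimal exponent is exactly 4. The same holds for the ultrapower of the hyperfinite II₁ factor.

## 1. Introduction

A *chain* in a group $G$ is an increasing sequence of arbitrary subsets $W_1\subseteq W_2\subseteq\cdots$ with union $G$. The group has *strong uncountable cofinality* if for every chain there are $n,k$ with $G=W_n^k$. This implies two other properties:

- *uncountable cofinality*: there is no chain of proper subgroups;
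- the *Bergman property*: every connected Cayley graph of $G$ has finite diameter.

Define
$$\kappa(G)=\min\{k:\text{ every chain in }G\text{ satisfies }G=W_n^k\text{ for some }n\},$$
with $\min\emptyset=\infty$. Thus $G$ has *$k$-strong uncountable cofinality* exactly when $\kappa(G)\le k$.

### Previous results

Bergman [Be] proved $\kappa(\mathrm{Sym}(\mathbb N))\le17$. Ricard and Rosendal [RR] proved $\kappa(U(\ell^2))\le200$. Dowerk [Do, Theorems 1.1 and 1.2] proved that $U(M)$ has strong uncountable cofinality for every II₁ factor $M$, and that $\kappa(U(M))\le96$ for every properly infinite von Neumann algebra $M$. To my knowledge these are the best previous results for unitary groups of von Neumann algebras.

In the negative direction, J. Schneider [JS] showed that nontrivial compact connected groups fail the Bergman property. More recently, F. M. Schneider proved positive results for unit groups of continuous rings [S1] and of purely infinite, regular, right self-injective rings [S2], with exponent 6144 in the latter case.

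### New results

All von Neumann algebras below are nonzero. No separability is assumed unless stated.

**Theorem A.** *For a von Neumann algebra $M$ the following are equivalent.*

1. *$U(M)$ has strong uncountable cofinality.*
2. *$U(M)$ has the Bergman property.*
3. *$U(M)$ has uncountable cofinality.*
4. *$M$ has no finite type I direct summand.*

**Theorem B.** *Let $M$ be a von Neumann algebra.*

1. *If $M$ is properly infinite, then $\kappa(U(M))\le5$.*
2. *Always $\kappa(U(M))\ge4$.*
3. *We have $\kappa(U(M))=4$ in each of the following cases:*
   - *$M=B(H)$ with $H$ infinite-dimensional;*
   - *$M$ is a factor that is not $\sigma$-finite;*
   - *$M=R^\omega$, the tracial ultrapower of the hyperfinite II₁ factor along a free ultrafilter on $\mathbb N$.*
4. *If $M$ has separable predual and is not properly infinite, then $\kappa(U(M))=\infty$.*

Remark 4.2 of [Do] asserts that no II₁ factor has a uniform exponent. By Theorem B, this is true for separable preduals and false in general. I do not determine whether the exponent is 4 or 5 for the properly infinite algebras not covered by B(3).

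The bound 5 comes from the following factorization.

**Theorem C.** *Every properly infinite von Neumann algebra $M$ contains a sequence of unitaries $(u_n)$ such that, for every sequence $(g_n)$ in $U(M)$, there are $a,b,c\in U(M)$ with*
$$g_n=a\,u_n^*\,b\,u_n\,c\qquad\text{for all }n.$$

Encoding a sequence in finitely many elements is an idea familiar from Galvin's work on symmetric groups [Ga]. The II₁ part of Theorem A adapts the method of [Be, DHU, Do]. The exponents 4 and 5 come from a different argument, based on regular representations of free groups.

### Conventions and quoted results

We write $\mathbb N=\{1,2,\dots\}$. For a unitary $g$ and a projection $p$, put $g\cdot p=gpg^*$. We use standard comparison and dimension theory; see [KR].

Call a projection *large* if it is equivalent to $1$. In a properly infinite algebra:

- a projection dominating a large projection is large;
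- every large projection is the sum of an infinite orthogonal sequence of large projections;
- if $p\precsim1-p$, then $1-p$ is large.

We also use two published theorems.

**(K)** (Kadison [Ka].) If $N$ is a von Neumann algebra, every normal element of $M_2(N)$ is unitarily conjugate to a diagonal matrix.

**(S)** (Bhat, Nayak and Shankar [BNS, Theorem 3.9].) Every unitary in a type II₁ von Neumann algebra is a product of six symmetries, that is, self-adjoint unitaries, of that algebra.

## 2. Large projections with orthogonal translates

**Lemma 2.1.** *Let $M$ be properly infinite, acting on a separable Hilbert space, and let $y\in M$. There are isometries $s_k,t_k\in M$ such that $s_k^*yt_k=0$ and $s_k\to1$ strongly.*

*Proof.* Let $e$ be the right support of $y$. By the comparison theorem, after splitting $M$ into two central summands, we may assume that $1-e$ is large or that $e$ is large. In the first case take $s_k=1$ and let $t_k$ be an isometry onto $1-e$.

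In the second case, multiply $y$ on the right by an isometry onto $e$. We may thus assume that $y$ is injective, so $y=v|y|$ with $v$ an isometry.

Since $M\cong M_2(M)$, (K) gives a projection $f_1$ commuting with $|y|$ such that $f_1$ and $1-f_1$ are large. Repeating this in the corner of $1-f_1$, and so on, gives orthogonal large projections $f_k$ commuting with $|y|$. The projections $l_k=vf_kv^*$ are orthogonal and mutually equivalent.

Let $t_k$ be an isometry onto $f_k$. Then $yt_k=l_kyt_k$. Let $s_k$ be an isometry that is the identity on $1-\sum_{j\ge k}l_j$ and carries $l_j$ onto $l_{j+1}$ for $j\ge k$. Then $s_k^*l_k=0$ and $s_k\to1$ strongly. ∎

**Lemma 2.2.** *Let $M$ be properly infinite and let $(F_\alpha)_{\alpha\in\mathbb N}$ be finite subsets of $U(M)$. There are large projections $r_\alpha\in M$ such that*
$$x\cdot r_\alpha\perp y\cdot r_\beta\qquad(\alpha\ne\beta,\ x\in F_\alpha,\ y\in F_\beta).$$

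*Proof.* We may replace $M$ by the von Neumann subalgebra generated by the $F_\alpha$ and two isometries with orthogonal ranges. Its cyclic subspaces are separable, and its representation on such a subspace is faithful on a nonzero central summand. By Zorn's lemma it is a direct product of properly infinite algebras that have faithful normal representations on separable spaces. It suffices to treat each of these. So assume that $M$ acts on a space with a dense sequence $(\xi_j)$.

Enumerate without repetition the quadruples $(\alpha,\beta,x,y)$ with $\alpha<\beta$, $x\in F_\alpha$ and $y\in F_\beta$. Start with $v_\alpha=1$ for every $\alpha$. For the $k$-th quadruple, Lemma 2.1 gives isometries $s,t$ with
$$s^*(v_\alpha^*x^*yv_\beta)t=0,\qquad \|(s-1)\xi_j\|\le2^{-k}\quad(j\le k).$$
Replace $v_\alpha$ by $v_\alpha s$ and $v_\beta$ by $v_\beta t$. This establishes $v_\alpha^*x^*yv_\beta=0$ and preserves all such relations established earlier.

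A given index occurs only finitely often as the larger index of a quadruple. After its last such occurrence, the changes to its isometry are summable on each $\xi_j$. Hence each $v_\alpha$ converges strongly to an isometry in $M$. Orthogonality of the ranges of $xv_\alpha$ and $yv_\beta$ passes to the limit. Take $r_\alpha$ to be the range projection of the limit. ∎

## 3. The exponent 5

In this section $M\subseteq B(H)$ is properly infinite.

Let $\mathbb F$ be the free group on $x_1,x_2,\dots$, and let $\Lambda$ be the subgroup generated by all $x_i^{-1}x_j$. Its nonidentity elements are the reduced words
$$x_{m_1}^{-1}x_{m_2}\cdots x_{m_{2k-1}}^{-1}x_{m_{2k}},\qquad k\ge1,\quad m_a\ne m_{a+1}. \tag{1}$$
A sequence $u=(u_n)$ in $U(M)$ defines a representation $\pi_u$ of $\mathbb F$ by $\pi_u(x_n)=u_n$.

Call $u$ *regular* if there is a large projection $p\in M$ such that the projections $\pi_u(\gamma)\cdot p$, for $\gamma\in\Lambda$, are orthogonal with sum $1$.

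**Example 3.1.** Suppose that $1=\sum_{\gamma\in\mathbb F}q_\gamma$ with every $q_\gamma$ large, and that $u_n\cdot q_\gamma=q_{x_n\gamma}$. Then $u$ is regular: take $p=\sum_tq_t$, where $t$ runs through representatives of the cosets $\Lambda t$. In particular, regular sequences exist.

**Lemma 3.2.** *If $u$ and $v$ are regular, there are $a,b\in U(M)$ with $v_n=au_nb$ for all $n$.*

*Proof.* Let $p,q$ witness regularity of $u,v$, and let $w_0\in M$ be a partial isometry from $p$ onto $q$. Then
$$w=\sum_{\gamma\in\Lambda}\pi_v(\gamma)w_0\pi_u(\gamma)^*$$
is a unitary in $M$ intertwining the two representations of $\Lambda$. Thus $wu_1^*u_n=v_1^*v_nw$, which gives $v_n=(v_1wu_1^*)u_nw^*$. ∎

The next criterion combines Klein's ping-pong argument with a condition ensuring that the translates fill the whole space.

**Lemma 3.3.** *Suppose we are given the following projections in $M$, with all indices in $\mathbb N$:*

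- *orthogonal projections $E_{ij}^k$, possibly zero, with sum $1$; put $E_{ij}=\sum_kE_{ij}^k$;*
- *mutually orthogonal large projections $A_n,B_n,C_{n,k}$; put $C_n=\sum_kC_{n,k}$;*
- *for each $n$, an orthogonal decomposition $1-A_n-B_n-C_n=\sum_kD_{n,k}$.*

*Assume that*
$$D_{j,k}\perp C_{n,l}\qquad\text{for all }j,n\text{ and all }l\ge k. \tag{2}$$
*If $d_n\in U(M)$ satisfy*
$$
\begin{aligned}
d_n\cdot A_n&=\sum_{i\ne n}E_{in},& d_n\cdot B_n&=\sum_{j\ne n}E_{nj},\\
d_n\cdot C_{n,k}&=\sum_{i\ne n,\ j\ne n}E^k_{ij},\qquad& d_n\cdot D_{n,k}&=E^k_{nn},
\end{aligned}\tag{3}
$$
*then $d=(d_n)$ is regular.*

*Proof.* Put $P_n=A_n+C_n$, $Q_n=\sum_jE_{nj}$ and $p=1-\sum_nP_n$. Since $p\ge B_1$, the projection $p$ is large.

By (3), $d_n\cdot(1-P_n)=Q_n$. The $Q_n$ are orthogonal, so for $i\ne j$,
$$d_i^*d_j(1-P_j)H\subseteq d_i^*(1-Q_i)H=P_iH.$$
The $P_n$ are also orthogonal. Therefore the word (1) carries $pH$ into $P_{m_1}H$, which is orthogonal to $pH$. Hence the $\Lambda$-translates of $p$ are orthogonal.

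Let $K$ be the closed span of the translates of $pH$. We must show $K=H$. Since $K$ is $\Lambda$-invariant, $L=d_nK$ does not depend on $n$. From $B_nH\subseteq K$ we get $E_{ij}H\subseteq L$ whenever $i\ne j$. This gives $A_nH\subseteq K$ for every $n$, and so
$$\Big(1-\sum_nC_n\Big)H\subseteq K.$$

We prove by induction on $k$ that $C_{n,k}H\subseteq K$ for all $n$. Assume this for all indices smaller than $k$. By (2),
$$D_{j,k}H\subseteq\Big(1-\sum_n\sum_{l\ge k}C_{n,l}\Big)H\subseteq K.$$
Thus $E_{jj}^kH\subseteq L$ for every $j$. Now $E_{ij}^kH\subseteq L$ for all $i,j$, and (3) gives $C_{n,k}H\subseteq K$. This completes the induction, so $K=H$. ∎

**Proposition 3.4.** *For every sequence $(g_n)$ in $U(M)$ there is a sequence $(d_n)$ in $U(M)$ such that both $(d_n)$ and $(d_ng_n^*)$ are regular.*

*Proof.* Use Lemma 2.2 to choose large projections $A_n,B_n,C_{n,k}$. The finite set attached to $A_n$ and to $B_n$ is $\{1,g_n\}$. The set attached to $C_{n,k}$ is
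$$\{1,g_n\}\cup\{g_j^*g_n:j\le k\}.$$
In particular, all the $A_n,B_n,C_{n,k}$ are mutually orthogonal, and so are all the $g_n\cdot A_n$, $g_n\cdot B_n$, $g_n\cdot C_{n,k}$.

Put $C_j=\sum_kC_{j,k}$ and $D_j=1-A_j-B_j-C_j$. The projection $D_j$ is large, since it dominates $A_{j+1}$. For $k\ge1$ define
$$T_{j,k}=\bigvee_{n\ne j,\ l\ge k}\Big(C_{n,l}\vee\big((g_j^*g_n)\cdot C_{n,l}\big)\Big).$$
The orthogonality just noted gives $T_{j,k}\le D_j$. For $l\ge j$, the terms of this join indexed by distinct pairs $(n,l)$ are orthogonal, by our choice of finite sets. Hence $T_{j,k}$ decreases to $0$ as $k\to\infty$.

Set $T_{j,0}=D_j$ and $D_{j,k}=T_{j,k-1}-T_{j,k}$. Then $D_j=\sum_kD_{j,k}$, and for all $j,n$ and all $l\ge k$,
$$D_{j,k}\perp C_{n,l},\qquad g_j\cdot D_{j,k}\perp g_n\cdot C_{n,l}. \tag{4}$$
For $n\ne j$ this follows from $D_{j,k}\perp T_{j,k}$. For $n=j$ it follows from $D_j\perp C_j$.

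Choose a partition $1=\sum_{i,j}E_{ij}$ into large projections. For $i\ne j$, split $E_{ij}=\sum_kE_{ij}^k$ into large projections. Choose partial isometries $w_j$ from $D_j$ onto $E_{jj}$, and put $E_{jj}^k=w_jD_{j,k}w_j^*$.

All the source and target projections in the first three conditions of (3) are large. So $w_n$ extends to a unitary $d_n\in M$ satisfying (3). By (4) and Lemma 3.3, $(d_n)$ is regular.

Now apply Lemma 3.3 to the data
$$
\begin{gathered}
A_n'=g_n\cdot B_n,\qquad B_n'=g_n\cdot A_n,\qquad (E')_{ij}^k=E_{ji}^k,\\
C_{n,k}'=g_n\cdot C_{n,k},\qquad D_{n,k}'=g_n\cdot D_{n,k}.
\end{gathered}
$$
Condition (2) is the second half of (4), and the unitaries $d_ng_n^*$ satisfy (3). Thus $(d_ng_n^*)$ is regular too. ∎

**Proof of Theorem C.** Fix a regular sequence $(u_n)$. Given $(g_n)$, take $(d_n)$ from Proposition 3.4. By Lemma 3.2 there are unitaries with $d_n=a_1u_nb_1$ and $d_ng_n^*=a_2u_nb_2$ for all $n$. Then
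$$g_n=(d_ng_n^*)^*d_n=b_2^*\,u_n^*\,(a_2^*a_1)\,u_n\,b_1.\qquad∎$$

**Proof of Theorem B(1).** Suppose that $(W_m)$ is a chain with $W_m^5\ne U(M)$ for every $m$. Choose $m_n\ge n$ with $u_n,u_n^*\in W_{m_n}$, and choose $g_n\notin W_{m_n}^5$. Take $a,b,c$ from Theorem C. For large $n$ these three elements lie in $W_{m_n}$. Then $g_n\in W_{m_n}^5$, a contradiction. ∎

## 4. The exponent 4

This section proves the upper bounds in Theorem B(3). All three use the following criterion.

**Lemma 4.1.** *Suppose that for every sequence $(g_m)$ in a group $G$ there are an infinite set $I\subseteq\mathbb N$ and sequences $(c_n),(d_n)$ in $G$ with this property: for every $f:\mathbb N\to I$ there are $a,b\in G$ such that*
$$g_{f(n)}c_n=ad_nb\qquad(n\ge2).$$
*Then $\kappa(G)\le4$.*

*Proof.* Otherwise there are a chain $(W_m)$ and elements $g_m\notin W_m^4$. Take $I,c_n,d_n$ for this sequence. Choose $f(n)\in I$ with $f(n)\ge n$ and $c_n^{-1},d_n\in W_{f(n)}$. For large $n$ we also have $a,b\in W_{f(n)}$. Then $g_{f(n)}=ad_nbc_n^{-1}\in W_{f(n)}^4$, a contradiction. ∎

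### 4.1. Separable Hilbert space

Let $H$ have orthonormal basis $(e_i)_{i\in\mathbb N}$. By Lemmas 3.2 and 4.1, the following proposition gives $\kappa(U(H))\le4$.

**Proposition 4.2.** *For every sequence $(g_m)$ in $U(H)$ there are an infinite $I\subseteq\mathbb N$ and unitaries $c_n$ such that $(g_{f(n)}c_n)_{n\ge2}$ is regular for every $f:\mathbb N\to I$.*

*Proof.* **Step 1: construction.** At each time $t=1,2,\dots$ we choose:

- a pair $(n_t,i_t)\in\mathbb N^2$ not used before;
- a unit vector $\xi_t$ orthogonal to every $\xi_s$ with $s<t$ and $n_s=n_t$;
- an infinite set $I_t\subseteq I_{t-1}$ containing the first $t$ elements of $I_{t-1}$, where $I_0=\mathbb N$.

Fix an enumeration of $\mathbb N^2$.

At an *odd* time $t=2r-1$, let $(n,j)$ be the $r$-th pair in the enumeration. Put $n_t=n$ and choose $i_t$ different from every earlier $i_s$. By Gram–Schmidt, choose $\xi_t$ so that
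$$e_j\in\operatorname{span}\{\xi_s:s\le t,\ n_s=n\}.$$
Put $I_t=I_{t-1}$.

At an *even* time $t$, let $(n_t,i_t)$ be the first unused pair. We choose $\xi_t$ and $I_t$ so that
$$|\langle g_m\xi_t,g_{m'}\xi_s\rangle|\le16^{-t}\qquad(s<t,\ m,m'\in I_t). \tag{5}$$
To do this, let $S$ consist of the first $t$ elements of $I_{t-1}$. Take orthonormal vectors $\eta_1,\dots,\eta_N$ orthogonal to all earlier $\xi_s$, with $N>t(t+2)^2\,16^{2t}$.

For a two-element set $J\subseteq I_{t-1}\setminus S$, there are at most $t(t+2)^2$ unit vectors
$$g_m^*g_{m'}\xi_s\qquad(s<t,\ m,m'\in S\cup J).$$
By Bessel's inequality, each has inner product of modulus greater than $16^{-t}$ with at most $16^{2t}$ of the $\eta_l$. Hence some $\eta_l$ has inner product of modulus at most $16^{-t}$ with all of them. Colour $J$ by the least such $l$. Ramsey's theorem gives an infinite $I'\subseteq I_{t-1}\setminus S$ whose pairs all have one colour $l$. Then $\xi_t=\eta_l$ and $I_t=S\cup I'$ satisfy (5).

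The set $I=\bigcap_tI_t$ is infinite. Every pair $(n,i)$ is used exactly once, and $\{\xi_t:n_t=n\}$ is an orthonormal basis for each $n$. So $c_{n_t}e_{i_t}=\xi_t$ defines unitaries $c_n$.

**Step 2: summable coefficients.** Fix $f:\mathbb N\to I$. Put $u_n=g_{f(n)}c_n$ and $\zeta_t=u_{n_t}e_{i_t}$. By (5),
$$|\langle\zeta_t,\zeta_s\rangle|\le16^{-t}\qquad(s<t,\ t\text{ even}). \tag{6}$$
Fix $i\in\mathbb N$. We claim that
$$\sum_{\gamma\in\Lambda\setminus\{1\}}|\langle\pi_u(\gamma)e_i,e_i\rangle|<\infty. \tag{7}$$

Call a sequence of times $(t_1,\dots,t_{2k})$ a *path* if consecutive entries are distinct and
$$i_{t_1}=i_{t_{2k}}=i,\qquad i_{t_{2a}}=i_{t_{2a+1}}\quad(1\le a<k).$$
Its *weight* is $\prod_{a=1}^k|\langle\zeta_{t_{2a}},\zeta_{t_{2a-1}}\rangle|$.

For the word $\gamma$ in (1), matrix multiplication gives
$$|\langle\pi_u(\gamma)e_i,e_i\rangle|\le\sum_{j_1,\dots,j_{k-1}}\ \prod_{a=1}^k|\langle u_{m_{2a}}e_{j_a},u_{m_{2a-1}}e_{j_{a-1}}\rangle|,$$
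where $j_0=j_k=i$. Each summand is the weight of a path: let $t_{2a-1}$ and $t_{2a}$ be the times at which $(m_{2a-1},j_{a-1})$ and $(m_{2a},j_a)$ were used. This path determines $\gamma$ and the $j_a$. So it suffices to bound the total weight of all paths.

A *peak* of a path is an entry larger than its one or two neighbours. Every path has a peak. Distinct peaks are not adjacent, so they occur in distinct factors of the weight.

An interior peak $t$ has a neighbour $s<t$ with $i_s=i_t$. By the rule for odd times, $t$ is even. A peak at an end of the path is either even or equals $\theta$, the first time with $i_\theta=i$. By (6), a path with successive peaks $p_1,\dots,p_r$ therefore has weight at most
$$16^{2\theta}\prod_{a=1}^r16^{-p_a}.$$

Cut the path after each interior local minimum. Each resulting piece increases to one peak and then decreases. A piece with peak $p$ is determined by two subsets of $\{1,\dots,p-1\}$. So at most $\prod_a4^{p_a}$ paths have the successive peaks $p_1,\dots,p_r$. The total weight is at most
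$$16^{2\theta}\sum_{r\ge1}\Big(\sum_{p\ge1}4^{-p}\Big)^r=16^{2\theta}\sum_{r\ge1}3^{-r}<\infty.$$
This proves (7).

**Step 3: regularity.** By (7) and the Schur test, the Gram matrix of $(\pi_u(\gamma)e_i)_{\gamma\in\Lambda}$ is bounded. Hence $\delta_\gamma\mapsto\pi_u(\gamma)e_i$ extends to a bounded intertwiner $\ell^2\Lambda\to H$. Combining these maps with sufficiently small positive weights gives a bounded intertwiner $\ell^2\Lambda\otimes\ell^2\to H$ with dense range. Its polar decomposition embeds $H$ in $\ell^2\Lambda\otimes\ell^2$. Thus $H$ is a normal module over the group von Neumann algebra $L\Lambda$.

Let $\Lambda_0$ be generated by the $x_i^{-1}x_j$ with $i,j\ge2$. The exponent sum of $x_1$ maps $\Lambda$ onto $\mathbb Z$ and vanishes on $\Lambda_0$, so $[\Lambda:\Lambda_0]=\infty$. Both groups are nonabelian free groups, so $L\Lambda$ and $L\Lambda_0$ are II₁ factors.

Since $\dim_{L\Lambda}H>0$, a finite multiple of $H$ contains $\ell^2\Lambda$. The latter has infinite dimension over $L\Lambda_0$, so $\dim_{L\Lambda_0}H=\infty$. Separable modules over a II₁ factor are classified by their dimension. Hence $H\cong\ell^2\Lambda_0\otimes\ell^2$ as a representation of $\Lambda_0$. This says that $(u_n)_{n\ge2}$ is regular. ∎

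### 4.2. Factors that are not σ-finite

Let $M\subseteq B(H)$ be such a factor. It is properly infinite. This case includes $M=B(H)$ for nonseparable $H$.

Given $(g_m)$, let $N\subseteq M$ be the von Neumann algebra generated by the $g_m$ and two isometries with orthogonal ranges. For $\xi\in H$, the projection onto the closed span of $M'N\xi$ belongs to $N'\cap M$. It is $\sigma$-finite in $M$, because $\overline{N\xi}$ is separable. By Zorn's lemma,
$$1=\sum_{j\in J}p_j$$
for nonzero projections $p_j\in N'\cap M$ that are $\sigma$-finite in $M$. The set $J$ is uncountable, since $M$ is not $\sigma$-finite.

Each $p_j$ is infinite because it commutes with the two isometries. In a factor, all infinite $\sigma$-finite projections are equivalent. Partition $J$ into sets of cardinality $|J|$ indexed by $\mathbb F$. This gives $1=\sum_{\gamma\in\mathbb F}q_\gamma$, where the $q_\gamma$ are large and commute with every $g_m$.

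Choose $c_n\in U(M)$ with $c_n\cdot q_\gamma=q_{x_n\gamma}$. By Example 3.1, $(g_{f(n)}c_n)$ is regular for every $f:\mathbb N\to\mathbb N$. Lemmas 3.2 and 4.1 give $\kappa(U(M))\le4$.

### 4.3. The ultrapower $R^\omega$

We first prove a finite-dimensional estimate. It uses an averaging device familiar from entanglement catalysis [DFLY]. All 2-norms refer to normalized traces.

Let $A$ be a full matrix algebra, let $l\in\mathbb N$, and put $B=M_l(\mathbb C)\otimes A^{\otimes l}$. For $h\in U(A)$ define
$$\rho(h)=\sum_{j=0}^{l-1}e_{jj}\otimes h^{\otimes j}\otimes1^{\otimes(l-j)}\in U(B).$$
There is a unitary $w\in A\otimes B$ such that
$$\|w(1\otimes\rho(h))w^*-h\otimes\rho(h)\|_2\le2/\sqrt l\qquad(h\in U(A)). \tag{8}$$
Indeed, after a cyclic permutation of the $l+1$ copies of $A$, the diagonal blocks of $1\otimes\rho(h)$ are $h^{\otimes j}\otimes1^{\otimes(l+1-j)}$ for $j=0,\dots,l-1$. The blocks of $h\otimes\rho(h)$ have the same form, for $j=1,\dots,l$. A cyclic shift of the blocks matches all but one of them, which proves (8).

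Now let $(g_m)$ be a sequence in $U(R^\omega)$. Lift each $g_m$ to a sequence $(g_{m,l})_l$ of unitaries in $R$. By hyperfiniteness, we may arrange that $g_{1,l},\dots,g_{l,l}$ lie in a unital matrix subfactor $A_l\subseteq R$, and that $g_{m,l}=1$ for $m>l$. The set $S_l=\{g_{m,l}:m\in\mathbb N\}$ is then finite.

For each tuple $\mathbf h=(h_1,\dots,h_l)$ of elements of $S_l$, take a copy $B_{\mathbf h}$ of $M_l(\mathbb C)\otimes A_l^{\otimes l}$, with its map $\rho_{\mathbf h}$. Embed the matrix algebra $\bigotimes_{\mathbf h}B_{\mathbf h}$ unitally in the II₁ factor $A_l'\cap R$. Put
$$c_{n,l}=\bigotimes_{\mathbf h}\rho_{\mathbf h}(h_n)\quad(n\le l),\qquad c_{n,l}=1\quad(n>l),$$
and let $c_n=(c_{n,l})_l\in U(R^\omega)$.

Given $f:\mathbb N\to\mathbb N$, apply (8) in $A_l\otimes B_{\mathbf h}$ for $\mathbf h=(g_{f(n),l})_{n\le l}$. We obtain $a_l\in U(R)$ with
$$\|a_lc_{n,l}a_l^*-g_{f(n),l}c_{n,l}\|_2\le2/\sqrt l\qquad(n\le l).$$
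Thus $a=(a_l)_l$ satisfies $g_{f(n)}c_n=ac_na^*$ for every $n$. Lemma 4.1 gives $\kappa(U(R^\omega))\le4$.

## 5. Lower bounds

Every $U(M)$ contains a scalar of infinite order. So the next proposition proves B(2) and completes the proof of B(3).

**Proposition 5.1.** *If a group $G$ has a central element $z$ of infinite order, then $\kappa(G)\ge4$.*

*Proof.* Let $Q=G/\langle z\rangle$ and choose a set-theoretic section $\sigma:Q\to G$. A *triangle* is a triple $(x,y,w)$ in $Q$ with $xyw=1$. For a triangle, define an integer $\alpha(x,y,w)$ by
$$\sigma(x)\sigma(y)\sigma(w)=z^{\alpha(x,y,w)}.$$
Since $z$ is central, $\alpha$ is invariant under cyclic permutations. For a subgroup $K\le Q$, call $\rho:K\to\mathbb Z_{\ge0}$ *admissible* if
$$|\alpha(x,y,w)|\le\rho(x)+\rho(y)+\rho(w)$$
for all triangles in $K$.

**Claim.** Let $N\le K\le Q$. If $K$ has an admissible function $\rho'$, then every admissible function $\rho$ on $N$ extends to an admissible function on $K$.

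Choose a set $S$ of representatives of the cosets $Nt$ in $K$. Every $y\in K$ has unique expressions
$$y=ht=(t')^{-1}h'\qquad(h,h'\in N,\ t,t'\in S).$$
Define integers $i(y),j(y)$ by
$$\sigma(y)=\sigma(h)\sigma(t)z^{i(y)}=\sigma(t')^{-1}\sigma(h')z^{j(y)}.$$
For $y\notin N$ put
$$\rho(y)=\rho'(y)+\rho(h)+\rho(h')+|i(y)|+|j(y)|.$$

The required inequality holds for triangles with three entries in $N$, and for those with none. Any other triangle has exactly one entry in $N$, and after rotation we may assume that it is $x$. Write $y=ht$. Then $w=t^{-1}k$, where $k=(xh)^{-1}\in N$. Consequently
$$\alpha(x,y,w)=\alpha(x,h,k)+i(y)+j(w).$$
The absolute value of this integer is at most
$$\rho(x)+\big(\rho(h)+|i(y)|\big)+\big(\rho(k)+|j(w)|\big)\le\rho(x)+\rho(y)+\rho(w).$$
This proves the claim.

We now show, by induction on cardinality, that every subgroup $K\le Q$ has an admissible function. If $K$ is countable, enumerate it as $y_1,y_2,\dots$. Choose $\rho(y_n)$ to bound $|\alpha|$ on the finitely many triangles in $\{y_1,\dots,y_n\}$.

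If $K$ is uncountable, write it as a continuous well-ordered increasing union of subgroups of smaller cardinality. Each of these has an admissible function. Use the claim at successor stages and take unions at limit stages. This produces an admissible function on $K$.

Let $\rho$ be admissible on $Q$, and put
$$W_n=\{\sigma(x)z^m:\rho(x)+|m|\le n\}.$$
This is a chain in $G$. If $z^m\in W_n^3$, admissibility gives $|m|\le3n$. Hence $W_n^3\ne G$ for all $n$. ∎

**Proof of Theorem B(4).** Algebras with a finite type I summand are covered by Theorem A, proved below. So assume that $M$ has a type II₁ summand, and take a normal tracial state $\tau$ supported on it. Repeated halving gives symmetries $s_j\in M$ with $\tau(s_is_j)=0$ for $i\ne j$. They are at mutual distance $\sqrt2$ for the seminorm $\|x\|_2=\tau(x^*x)^{1/2}$.

Fix $k$ and let
$$V=\{v\in U(M):\|v-1\|_2<1/(2k)\}.$$
Since $M$ has separable predual, $U(M)$ is separable for $\|\cdot\|_2$. So there are increasing finite sets $F_n\subseteq U(M)$ such that $W_n=F_nV$ is a chain.

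The set $V$ is invariant under conjugation, so $W_n^k=F_n^kV^k$. Each translate of $V^k$ has diameter at most $1$ and therefore contains at most one $s_j$. Thus $W_n^k\ne U(M)$ for every $n$. ∎

## 6. Proof of Theorem A

Condition (1) implies (2) and (3) directly from the definitions.

Suppose that (4) fails. Then $M$ has a summand $M_d(A)$ with $A$ abelian. A character of $A$ gives a unital $*$-homomorphism $M\to M_d(\mathbb C)$. Composing with the determinant gives a homomorphism $U(M)\to\mathbb T$, which is already surjective on scalars.

The quotient of $\mathbb T$ by its torsion subgroup is a nonzero rational vector space. Hence $U(M)$ maps onto $\mathbb Q$. The preimages of the subgroups $\frac1{n!}\mathbb Z$ show that (3) fails. The preimage of $\mathbb Q\cap[-1,1]$ is a generating set with unbounded word length, so (2) fails.

It remains to prove that (4) implies (1). Under (4), $M$ is a direct sum of a properly infinite algebra and a type II₁ algebra, either of which may be absent. A chain in a direct product of two groups restricts to a chain in each factor. By Theorem B(1), it therefore suffices to treat $M$ of type II₁.

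Let $T$ be the centre-valued trace. Recall that $p\sim q$ if and only if $T(p)=T(q)$, and that every projection can be halved. Also, every partial isometry in a corner extends to a unitary of that corner. Write $G(p)=U(pMp)\oplus(1-p)$.

Fix a chain $(W_n)$. Replacing $W_n$ by $W_n\cap W_n^{-1}$, we may assume that its members are symmetric. Call a set *bounded* if it is contained in some $W_n^k$. Finite sets are bounded, and so is the product of two bounded sets.

**Step 1: a bounded corner.** Choose orthogonal projections $p_n$ with $T(p_n)=2^{-n}1$, so that $\sum_np_n=1$. For some $n$, every $v\in U(p_nMp_n)$ equals $wp_n$ for some $w\in W_n$ commuting with $p_n$. Otherwise we could choose a counterexample $v_n$ for every $n$, and the unitary $\sum_nv_n$ would belong to no $W_n$. Fix such an $n$ and put $p=p_n$.

The symmetries in
$$\mathcal S=\{1-2e:e\le p,\ T(e)=T(p)/2\}$$
are conjugate in $G(p)$. So for any fixed $s\in\mathcal S$ we have $\mathcal S\subseteq W_nsW_n$, and $\mathcal S$ is bounded.

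Every symmetry in $G(p)$ is a product of two members of $\mathcal S$. To see this, write it as $1-2f$ with $f\le p$. Halve $f=f'+f''$ and choose a half $e$ of $p-f$. Then
$$1-2f=\big(1-2(f'+e)\big)\big(1-2(f''+e)\big).$$
By (S), applied to $pMp$, we have $G(p)=\mathcal S^{12}$. Thus $G(p)$ is bounded.

**Step 2: the whole group.** Put $N=2^{n+1}$ and write $1=f_1+\dots+f_N$ with equivalent projections $f_i$. Each $G(f_i+f_{i+1})$ is conjugate to $G(p)$, and so is bounded. Let $q_i=f_i+\dots+f_N$. We claim that
$$G(q_i)=G(q_{i+1})\,G(f_i+f_{i+1})\,G(q_{i+1})\qquad(i\le N-2). \tag{9}$$

Let $u\in G(q_i)$. The left support of $q_{i+1}uf_i$ lies under $q_{i+1}$ and is subequivalent to $f_i\sim f_{i+1}$. Hence some $v\in G(q_{i+1})$ conjugates it under $f_{i+1}$. It follows that
$$vuf_i=f_iuf_i+vq_{i+1}uf_i$$
is a partial isometry in the corner of $f_i+f_{i+1}$, with initial projection $f_i$. Extend it to $w\in G(f_i+f_{i+1})$. Then $w^*vuf_i=f_i$, so $w^*vu\in G(q_{i+1})$. This proves (9).

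The group $G(q_{N-1})$ is bounded. By (9) and downward induction, so is $G(q_1)=U(M)$. ∎
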